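\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cN{{\mathcal N}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cS{{\mathcal S}}
\def\fJ{{\mathfrak J}}
\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\e{{\mathbf e}}
\def\eps{\varepsilon}

\begin{document}

\title[The exponential large sieve for short and long sums]{On the exponential large sieve inequality for short and long sparse sequences modulo primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11L07, 11N36}
\keywords{exponential sums, sparse sequences, large sieve}

\begin{abstract}
Let $\lambda\ge 2$ and $0\le s_1<\ldots<s_T\le S$ be integers. Chang, Kerr and Shparlinski obtained a power saving, on average over primes $p\le X$, for exponential sums with $\lambda^{s_n}$ and arbitrary bounded weights, under the two conditions $T\ge X^{1+\eps}$ and $S/T\le X^{1-\eps}$. We show that neither condition is necessary. For every $\vartheta>0$ there is a power saving with $T=\lceil X^{\vartheta}\rceil$ whenever $S/T\le X^{\kappa(\vartheta)-\eps}$. Here $\kappa(\vartheta)>0$ is explicit: it is asymptotic to $\vartheta^2/4$ as $\vartheta\to0$, equals $1/12$ for $2/3\le\vartheta\le1$, and equals $\lceil\vartheta\rceil-1$ for $\vartheta>1$. We also show that integers with $T$ free binary digits, lying among the first $T^{3/2-\eps}$ positions, cover all residue classes modulo almost all primes up to $\exp(T^{\eps/4})$.
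\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Fix an integer $\lambda\ge2$ and write $\e_r(z)=\exp(2\pi iz/r)$. Let $T\ge2$, let $\Gamma=\{\gamma_n\}_{n=1}^T$ be complex weights and let $\cS=\{s_n\}_{n=1}^T$ be integers with
\begin{equation}
\label{eq:setup}
|\gamma_n|\le1,\qquad 0\le s_1<\ldots<s_T\le S.
\end{equation}
The exponential large sieve is concerned with the sums
$$
V_\lambda(\Gamma,\cS;T,X)=\sum_{p\le X}\max_{\gcd(a,p)=1}\left|\sum_{n\le T}\gamma_n\e_p(a\lambda^{s_n})\right|^2 .
$$
By a \emph{power saving} we mean a bound $V_\lambda(\Gamma,\cS;T,X)\ll X^{1-\delta}T^2$ with a fixed $\delta>0$. It implies equidistribution of the powers $\lambda^{s_n}$ in a strong form: a power of $X$ is saved both in the discrepancy and in the number of exceptional primes.

The subject was started by Garaev and Shparlinski~\cite{GarShp}, who treated sequences with $S\le T^{1+o(1)}$. Garaev~\cite{Gar} reached $S\le T^{15/14+o(1)}$, with $T$ of size $X(\log X)^{2+\eps}$. Chang, Kerr and Shparlinski~\cite[Theorem~2.2]{CKS} then proved, for $S\le X^{O(1)}$ and an absolute constant $\rho>0$, that
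\begin{equation}
\label{eq:CKS}
V_\lambda(\Gamma,\cS;T,X)\le\left(X^{1-\rho}T^2+X^{3/2}T^{3/2}+X^{3/4}T^{7/4}S^{1/4}\right)X^{o(1)}.
\end{equation}
(The preprint of~\cite{CKS} prints $T^{7/8}$ in the last term. Its proof gives $T^{7/4}$.) This is a power saving when
\begin{equation}
\label{eq:oldrange}
T\ge X^{1+\eps}\qquad\text{and}\qquad S/T\le X^{1-\eps}.
\end{equation}
We obtain power savings beyond each of these two thresholds.

The first threshold is a natural one. The function $s\mapsto\e_p(a\lambda^s)$ has period $t_p$, the order of $\lambda$ modulo $p$, which may be as large as $p-1$. If $T\le t_p/2$, there is a function of period $t_p$ and mean zero, bounded by $1$, which equals $1$ on all of $\cS$. So periodicity and the classical large sieve cannot suffice. Nevertheless, we get a power saving when $T$ is an arbitrarily small power of $X$, for all sequences up to an explicit polynomial sparsity. For Garaev's sequences, with $S\le T^{15/14+o(1)}$, it is enough to take $X^{7/12+\eps}$ terms.

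As in~\cite{CKS}, duality leads to exponential sums modulo a product of two primes. In our range these sums are shorter than the square root of the modulus, and completing them gives nothing. We bound them on average over both primes, using the fact that a nonzero integer $\pm\lambda^{x_1}\pm\ldots\pm\lambda^{x_{2k}}$ with small exponents has few prime divisors. For one prime at a time this device is well known, see~\cite{BGLS,ErMu,Garc} and~\cite[Theorem~5.5]{KS}. When $T>X^{1/2}$ we combine it with Rudnev's incidence theorem~\cite{Rud}: the incidence theorem is applied to one prime and the count of divisors to the other. Sum-product estimates of the type given in~\cite{BC} also apply to such sums, but with an unspecified saving.

For the second threshold, we show that the condition $S/T\le X^{1-\eps}$ may be replaced by $S/T\le X^{k-\eps}$ once $T\ge X^{k+\eps}$, for any integer $k\ge1$. Here we use Garaev's decomposition according to the divisors of $t_p$, the treatment of small orders from~\cite{CKS}, and a higher moment form of the large sieve.

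Finally, we return to a problem on digits considered in~\cite{CKS}. Let $\cN(a;\cS)$ be the set of the $2^T$ nonnegative integers whose binary digits coincide with those of a given integer $a\ge0$ outside the positions in $\cS$. By~\cite[Theorem~2.3]{CKS}, if $S\le T^{2-\eps}$, then the number of primes dividing some element of $\cN(a;\cS)$ is $\gg T^{1+\delta}$. In the smaller range $S\le T^{3/2-\eps}$ we show that almost all primes up to $\exp(T^{\eps/4})$ do so.

\section{Main results}

The letters $p$ and $p'$ denote primes, and~\eqref{eq:setup} is assumed throughout. Implied constants and the quantities $o(1)$ may depend on $\lambda$ and on the fixed parameters $k$, $A$, $\vartheta$, $\eps$, but not on $\Gamma$ or $\cS$.

We begin with a bound that applies to very short sums.

\begin{theorem}
\label{thm:short}
For any fixed integer $k\ge3$ we have
$$
V_\lambda(\Gamma,\cS;T,X)\ll\left(S+X^{2/(k+2)}\right)TX^{1-\kappa_k},
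\qquad \kappa_k=\frac{k-2}{k^2(k+2)}.
$$
\end{theorem}

This is a power saving if $T\ge X^{2/(k+2)}$ and $S/T\le X^{\kappa_k-\eps}$. For example, with $k=4$ and $T=\lceil X^{1/3}\rceil$ it covers all sequences with $S\le T^{17/16-\eps}$. For sums of medium length we can allow sparser sequences.

\begin{theorem}
\label{thm:medium}
There is an absolute constant $\rho>0$ such that, for any fixed $A$ and $S\le X^A$,
$$
V_\lambda(\Gamma,\cS;T,X)\le\left(X^{1-\rho}T^2+X^{11/12}ST+X^{5/4}ST^{1/2}\right)X^{o(1)}.
$$
\end{theorem}

With $T=\lceil X^{2/3}\rceil$ this covers all sequences with $S\le T^{9/8-\eps}$. The next result is for long sums.

\begin{theorem}
\label{thm:long}
There is an absolute constant $\rho>0$ such that, for any fixed $A$, any fixed integer $k\ge1$ and $S\le X^A$,
$$
V_\lambda(\Gamma,\cS;T,X)\le\left(X^{1-\rho}+X^2T^{-1/k}+X^{3/4}(S/T)^{1/(4k)}\right)T^2X^{o(1)}.
$$
\end{theorem}

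The case $k=1$ contains~\eqref{eq:CKS}, since $X^2T\le X^{3/2}T^{3/2}$ whenever~\eqref{eq:CKS} is nontrivial. For $T=\lceil X^{k+\eps}\rceil$, Theorem~\ref{thm:long} gives a power saving up to $S=X^{2k}$, while~\eqref{eq:oldrange} stops at $S=X^{k+1+\eps}$.

To summarise the three bounds, for $0<\vartheta\le1$ we put
$$
\kappa(\vartheta)=\max\left\{\kappa_k,\ \min\left\{\frac{\vartheta}{2}-\frac14,\frac1{12}\right\}\right\},
\qquad k=\max\{3,\lceil2/\vartheta\rceil-2\},
$$
and for $\vartheta>1$ we put $\kappa(\vartheta)=\lceil\vartheta\rceil-1$.

\begin{cor}
\label{cor:range}
For any $\vartheta>0$ and $\eps>0$ there is $\delta>0$ such that, if $T=\lceil X^\vartheta\rceil$ and $S\le TX^{\kappa(\vartheta)-\eps}$, then
$$
V_\lambda(\Gamma,\cS;T,X)\ll X^{1-\delta}T^2.
$$
\end{cor}

For $\vartheta\le1$ this follows from Theorems~\ref{thm:short} and~\ref{thm:medium}. For $\vartheta>1$ it follows from Theorem~\ref{thm:long} with $k=\lceil\vartheta\rceil-1$. In these terms, \eqref{eq:oldrange} gives nothing for $\vartheta\le1$ and gives the exponent $1$ for all $\vartheta>1$. Since $\kappa(\vartheta)>\vartheta/14$ for every $\vartheta>7/12$, we also obtain the statement about Garaev's sequences made in Section~\ref{sec:intro}.

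Take $\gamma_n=1$ in Corollary~\ref{cor:range}, where we may assume $\delta\le1$. For all but $O(X^{1-\delta/3})$ primes $p\le X$ we have $p>X^{1/2}$ and all the sums with $\gcd(a,p)=1$ are at most $TX^{-\delta/3}$. For these primes, the Erd\H{o}s--Tur\'an inequality shows that the fractional parts of $\lambda^{s_n}/p$, $n\le T$, have discrepancy $O(X^{-\delta/3}\log X)$.

Our result on digits uses the same count of prime divisors as Theorem~\ref{thm:short}.

\begin{theorem}
\label{thm:digits}
For any $X\ge3$ and any integer $a\ge0$, the number of odd primes $p\le X$ such that $\cN(a;\cS)$ misses a residue class modulo $p$ is
$$
O\left(X(\log X)^{5/2}ST^{-3/2}\right).
$$
In particular, if $S\le T^{3/2-\eps}$ and $T\to\infty$, then $\cN(a;\cS)$ covers all residue classes modulo almost all primes $p\le\exp(T^{\eps/4})$.
\end{theorem}

\section{Preliminary results}

We write $\tau(m)$ for the divisor function and use the bound $\tau(m)=m^{o(1)}$ freely. Note that $T\le2S$ by~\eqref{eq:setup}.

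The primes dividing $\lambda$ contribute $O(T^2)$ to $V_\lambda(\Gamma,\cS;T,X)$, which is acceptable in all three bounds. From now on we consider only $p\nmid\lambda$. For each such $p$ we choose $a_p$ at which the maximum over $a$ is attained, and put
$$
f_p(s)=\e_p(a_p\lambda^s)\quad(s\in\Z),\qquad
\sigma_p=\sum_{n\le T}\gamma_nf_p(s_n).
$$
For a set $\cP$ of such primes $p\le X$, let
$$
V(\cP)=\sum_{p\in\cP}|\sigma_p|^2 .
$$

We use the large sieve in its dual form, see~\cite[Theorem~7.7]{IwKow}.

\begin{lemma}
\label{lem:LS}
Let $G(s)=\sum_\alpha c_\alpha\exp(2\pi i\alpha s)$, where $\alpha$ runs over distinct fractions modulo $1$ with denominators at most $Q$. Then
$$
\sum_{0\le s\le S}|G(s)|^2\ll(S+Q^2)\sum_\alpha|c_\alpha|^2 .
$$
\end{lemma}

The next statement is the case of~\cite[Corollary~4.2]{BC} that is also used in~\cite{CKS}.

\begin{lemma}
\label{lem:BC}
There is an absolute constant $0<\varrho\le1$ with the following property. If $p\ne p'$ and $t_p=t_{p'}=r\ge(pp')^{1/8}$, then
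$$
\max_{\gcd(b,pp')=1}\left|\sum_{x=1}^r\e_{pp'}(b\lambda^x)\right|\ll r^{1-\varrho}.
$$
\end{lemma}

We fix $\rho=\varrho/4$. Let $N(r)$ be the number of pairs $(m,n)$ with $s_m\equiv s_n\pmod r$. The divisor bound, applied to $s_m-s_n$, shows that for $S\le X^A$
\begin{equation}
\label{eq:Nr}
\sum_{r\le Y}N(r)\le YT+T^2X^{o(1)}.
\end{equation}
The following estimate comes from~\cite[Section~5.2]{CKS}. We include the proof because we also need it for $T<X$.

\begin{lemma}
\label{lem:small}
If $S\le X^A$ and $1\le Y\le T$, then
$$
V(\{p\le X:\ t_p\le Y\})\le\left(Y+X^{1-\rho}\right)T^2X^{o(1)}.
$$
\end{lemma}

\begin{proof}
The primes with $t_p<X^{1/4}$ divide $\prod_{r<X^{1/4}}(\lambda^r-1)$. So there are $O(X^{1/2})$ of them, and they contribute $O(X^{1/2}T^2)$.

For $r\ge X^{1/4}$ let $\cQ(r)=\{p\le X:\ t_p=r\}$, so that $\#\cQ(r)\le X/r$. Regard the $f_p$, $p\in\cQ(r)$, as vectors indexed by $\Z/r\Z$. Their Gram matrix has diagonal entries $r$, and by Lemma~\ref{lem:BC} its other entries are $O(r^{1-\varrho})$. Its norm is therefore $O(r+Xr^{-\varrho})$, and
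$$
V(\cQ(r))\ll(r+X^{1-\rho})\sum_{x\bmod r}\Biggl|\sum_{s_n\equiv x\bmod r}\gamma_n\Biggr|^2\le(r+X^{1-\rho})N(r).
$$
It remains to sum over $r\le Y$ using~\eqref{eq:Nr}.
\end{proof}

For positive integers $k$, $H$, $q$, let $J_k(q;H)$ be the number of solutions of
\begin{equation}
\label{eq:J}
\lambda^{x_1}+\ldots+\lambda^{x_k}\equiv\lambda^{x_{k+1}}+\ldots+\lambda^{x_{2k}}\pmod q,\qquad 1\le x_i\le H.
\end{equation}

\begin{lemma}
\label{lem:integer}
The two sides of~\eqref{eq:J} are equal as integers for only $O(H^k)$ tuples $(x_1,\ldots,x_{2k})$.
\end{lemma}

\begin{proof}
Arrange the exponents in increasing order and cut them into clusters wherever two neighbours differ by more than $2k$. If $u$ is the least exponent in a cluster, then the signed sum over this cluster is a multiple of $\lambda^u$. All lower clusters together contribute at most $2k\lambda^{u-2k}<\lambda^u$ in absolute value. Descending from the top, we see that the signed sum over each cluster vanishes. So every cluster has at least two members, and there are at most $k$ clusters. Their least exponents determine the tuple up to $O(1)$ possibilities.
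\end{proof}

We deduce the next bound from Rudnev's theorem in the manner of Roche-Newton, Rudnev and Shkredov~\cite{RRS}.

\begin{lemma}
\label{lem:energy}
If $t_p>H$, then $J_2(p;H)\ll H^{5/2}+H^4/p$.
\end{lemma}

\begin{proof}
Note that $p$ is odd. By~\cite[Theorem~3]{Rud} and duality, $M$ points and $M$ planes in $\F_p^3$, where $M\ll p^2$ and at most $K$ of the points are collinear, have $O(M^{3/2}+KM)$ incidences.

Suppose first that $H\le p^{2/3}$. Let $\cA,\cB\subseteq\F_p$ consist of the powers $\lambda^x$ with $1\le x\le H$ and $1\le x\le2H$, respectively. Then $\#\cA=H$. A solution of $a_1+a_2=a_3+a_4$ in $\cA$, together with any $u,v\in\cA$, gives a solution of
$$
a_1+bu^{-1}=a_3+b'v^{-1},\qquad b=a_2u\in\cB,\quad b'=a_4v\in\cB.
$$
This is an incidence between the point $(a_1,u^{-1},b')$ and the plane $x+by-v^{-1}z=a_3$. We may take $M=H^2\#\cB\le2H^3$ and $K=2H$. Hence $H^2J_2(p;H)\ll H^{9/2}$.

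If $H>p^{2/3}$, split $[1,H]$ into $O(Hp^{-2/3})$ intervals, each with at most $p^{2/3}$ integers. Since $J_2(p;H)^{1/4}$ is the $L^4$-norm of $b\mapsto\sum_{x\le H}\e_p(b\lambda^x)$, the triangle inequality gives $J_2(p;H)\ll(Hp^{-2/3})^4p^{5/3}=H^4/p$.
\end{proof}

Now put
$$
U(q;H)=H^{-2}\max_{\gcd(b,q)=1}\left|\sum_{x,y=1}^H\e_q(b\lambda^{x+y})\right|.
$$
The following double use of H\"older's inequality is standard, compare~\cite[Lemma~3.1]{KS}.

\begin{lemma}
\label{lem:Holder}
For $k\ge2$ we have $U(q;H)^{k^2}\le q^{1/2}H^{-2k}J_k(q;H)$.
\end{lemma}

\begin{proof}
Write $J=J_k(q;H)$. Let $\nu(v)$ be the number of representations of $v$ modulo $q$ as $\lambda^{y_1}+\ldots+\lambda^{y_k}$ with $1\le y_i\le H$. Then $\sum_v\nu(v)=H^k$ and $\sum_v\nu(v)^2=J$. Let $W$ be the absolute value of the double sum. For suitable $\alpha_x$ with $|\alpha_x|=1$,
\begin{align*}
W^k&\le H^{k-1}\sum_{x=1}^H\alpha_x\left(\sum_{y=1}^H\e_q(b\lambda^{x+y})\right)^k\\
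&\le H^{k-1}\sum_{v\bmod q}\nu(v)\left|\sum_{x=1}^H\alpha_x\e_q(bv\lambda^x)\right|.
\end{align*}
By H\"older's inequality and orthogonality, the $2k$-th power of the last sum over $v$ is at most
$$
\left(\sum_v\nu(v)\right)^{2k-2}\left(\sum_v\nu(v)^2\right)\sum_v\left|\sum_{x=1}^H\alpha_x\e_q(bv\lambda^x)\right|^{2k}\le H^{2k(k-1)}qJ^2 .
$$
Hence $W^{2k^2}\le H^{4k^2-4k}qJ^2$, as required.
\end{proof}

Our last lemma is a higher moment form of Lemma~\ref{lem:LS}. Its proof is modelled on arguments of Montgomery and Vaughan~\cite{MV} and of Ionescu and Wainger~\cite{IW}.

\begin{lemma}
\label{lem:moment}
For each $r\le R$, let $F_r$ be a linear combination of the functions $s\mapsto\e_r(bs)$ with $\gcd(b,r)=1$, and suppose that $|F_r(s)|\le A_r$ for all $s\in\Z$. Then, for any fixed integer $k\ge1$,
$$
\sum_{0\le s\le S}\left|\sum_{r\le R}F_r(s)\right|^{2k}\le(S+R^{2k})\left(\sum_{r\le R}A_r^2\right)^kR^{o(1)}.
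$$
\end{lemma}

\begin{proof}
Let $F=\sum_rF_r$. All frequencies of $F^k$ have denominators at most $R^k$. By Lemma~\ref{lem:LS} and Parseval's identity, it is enough to show that the mean value $M$ of the periodic function $|F|^{2k}$ is at most $(\sum_rA_r^2)^kR^{o(1)}$.

The mean value of $F_{r_1}\cdots F_{r_k}\overline{F_{r_{k+1}}\cdots F_{r_{2k}}}$ is at most $\prod_iA_{r_i}$ in absolute value. It vanishes unless some sum of reduced fractions $\sum_i b_i/r_i$ is an integer, and then each $r_i$ divides the least common multiple of the others.

Consider such a tuple, and let $m$ be its least common multiple. Each prime power exactly dividing $m$ divides at least two of the $r_i$, and we assign it to one such pair of indices. This gives a factorisation $m=\prod_{i<j}m_{ij}$ into pairwise coprime factors. With the convention $m_{ji}=m_{ij}$, the number $m_i=\prod_{j\ne i}m_{ij}$ divides $r_i$. A given array $(m_{ij})$ arises from at most $\tau(m)^{2k}=R^{o(1)}$ tuples.

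Define $C(d)\ge0$ by $C(d)^2=\sum_{r\le R,\ d\mid r}A_r^2$. Then $A_{r_i}\le C(m_i)$, so
$$
M\le R^{o(1)}\sum_{(m_{ij})}\prod_{i=1}^{2k}C(m_i).
$$
Each variable $m_{ij}$ occurs in exactly two factors. Applying the Cauchy--Schwarz inequality to one variable after another, we bound the last sum by
$$
\prod_{i=1}^{2k}\Biggl(\sum_{(m_{ij})_{j\ne i}}C(m_i)^2\Biggr)^{1/2}\le\Biggl(\sum_{r\le R}\tau(r)^{2k-1}A_r^2\Biggr)^k,
$$
and the result follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:short}}

\subsection{Initial transformations}
\label{sec:initial}
In this subsection $k\ge2$ and $H\ge1$ are arbitrary integers, and $\cP$ is any set of primes $p\le X$ not dividing $\lambda$. Put
$$
F(s)=\sum_{p\in\cP}\overline{\sigma_p}f_p(s).
$$
Then $V(\cP)=\sum_n\gamma_nF(s_n)$. The $s_n$ are distinct, so the Cauchy--Schwarz inequality and positivity give
$$
V(\cP)^2\le T\sum_{0\le s\le S}|F(s)|^2\le\frac{T}{H^2}\sum_{-2H\le z\le S}\ \sum_{x,y=1}^H|F(z+x+y)|^2 .
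$$
For $p\ne p'$ we have
$$
f_p(z+x+y)\overline{f_{p'}(z+x+y)}=\e_{pp'}(b\lambda^{x+y}),
$$
where $b\equiv(a_pp'-a_{p'}p)\lambda^z\pmod{pp'}$ is coprime to $pp'$. Expanding the square, we obtain
$$
V(\cP)^2\ll(S+H)T\Biggl(V(\cP)+\sum_{p\ne p'}|\sigma_p\sigma_{p'}|\,U(pp';H)\Biggr),
$$
where $p,p'$ run over $\cP$. Another application of the Cauchy--Schwarz inequality gives
$$
V(\cP)\ll(S+H)T\Biggl(1+\Biggl(\sum_{p\ne p'}U(pp';H)^2\Biggr)^{1/2}\Biggr).
$$
Let
$$
\fJ_k=\sum_{\substack{p,p'\in\cP\\ p\ne p'}}J_k(pp';H).
$$
There are at most $X^2$ pairs, and $(pp')^{1/2}\le X$. By H\"older's inequality and Lemma~\ref{lem:Holder},
$$
\sum_{p\ne p'}U(pp';H)^2\le X^{2-4/k^2}\left(XH^{-2k}\fJ_k\right)^{2/k^2}.
$$
We conclude that
\begin{equation}
\label{eq:basic}
V(\cP)\ll(S+H)T\left(1+X\left(\frac{\fJ_k}{XH^{2k}}\right)^{1/k^2}\right).
\end{equation}

\subsection{The sum $\fJ_k$}
For an integer vector $\mathbf x\in[1,H]^{2k}$, let $D(\mathbf x)$ be the difference of the two sides of~\eqref{eq:J}. Let $w(\mathbf x)$ be the number of primes in $\cP$ dividing $D(\mathbf x)$. Changing the order of summation and using Lemma~\ref{lem:integer}, we get
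\begin{equation}
\label{eq:Jw}
\fJ_k\ll X^2H^k+\sum_{D(\mathbf x)\ne0}w(\mathbf x)^2 .
\end{equation}
Since $|D(\mathbf x)|\le k\lambda^H$, we have
\begin{equation}
\label{eq:w}
w(\mathbf x)\ll H\qquad\text{whenever }D(\mathbf x)\ne0.
\end{equation}
Therefore $\fJ_k\ll X^2H^k+H^{2k+2}$.

\subsection{Concluding the proof}
Let $\cP$ consist of all primes $p\le X$ not dividing $\lambda$, and take $H=\lceil X^{2/(k+2)}\rceil$. Then $X^2H^k\le H^{2k+2}$, so
$$
\frac{\fJ_k}{XH^{2k}}\ll\frac{H^2}{X}\ll X^{-(k-2)/(k+2)}.
$$
The theorem now follows from~\eqref{eq:basic}. \qed

\section{Proof of Theorem~\ref{thm:medium}}

\subsection{Initial transformations}
We take
$$
H=\left\lfloor\min\{T,X^{2/3}\}\right\rfloor,\qquad \cP=\{p\le X:\ t_p>H\}.
$$
Since $\rho\le1/4$, Lemma~\ref{lem:small} with $Y=H$ gives
\begin{equation}
\label{eq:medsplit}
V_\lambda(\Gamma,\cS;T,X)\le X^{1-\rho+o(1)}T^2+V(\cP).
\end{equation}
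To $V(\cP)$ we apply~\eqref{eq:basic} with $k=2$.

\subsection{The sum $\fJ_2$}
This time we use~\eqref{eq:w} for only one of the two factors $w(\mathbf x)$ in~\eqref{eq:Jw}. For the other we use Lemma~\ref{lem:energy}, which gives
$$
\sum_{\mathbf x}w(\mathbf x)=\sum_{p\in\cP}J_2(p;H)\ll XH^{5/2}+H^4\log X .
$$
As $H\le X^{2/3}$, it follows that
$$
\fJ_2\ll X^2H^2+XH^{7/2}+H^5\log X\ll X^2H^2\log X .
$$

\subsection{Concluding the proof}
Since $H\le T\le2S$, the bound~\eqref{eq:basic} yields
$$
V(\cP)\le STX^{5/4+o(1)}H^{-1/2}\le\left(X^{11/12}ST+X^{5/4}ST^{1/2}\right)X^{o(1)}.
$$
Together with~\eqref{eq:medsplit}, this proves the theorem. \qed

\section{Proof of Theorem~\ref{thm:long}}

\subsection{Initial transformations}
We may assume that $T\ge X^k$ and $S\le TX^k$, as otherwise the bound is trivial. Put
\begin{equation}
\label{eq:Z}
Z=X^{1/4}(T/S)^{1/(4k)},\qquad R_0=XZ^{-3}.
\end{equation}
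Then $1\le Z\ll X^{1/4}$ and $X^{1/4}\ll R_0\le X$. Let $\cP=\{p\le X:\ t_p>X/Z\}$. By Lemma~\ref{lem:small},
\begin{equation}
\label{eq:longsplit}
V_\lambda(\Gamma,\cS;T,X)\le\left(X/Z+X^{1-\rho}\right)T^2X^{o(1)}+V(\cP).
\end{equation}

Following Garaev~\cite{Gar}, we expand $f_p$ in a Fourier series modulo $t_p$ and group the frequencies by their exact denominators:
$$
f_p=\sum_{r\mid t_p}f_{p,r},\qquad
f_{p,r}(s)=\sum_{\substack{b\bmod r\\ \gcd(b,r)=1}}c_p(b/r)\e_r(bs).
$$
We need the two bounds
\begin{equation}
\label{eq:fpr}
|c_p(b/r)|\le p^{1/2}/t_p\qquad\text{and}\qquad|f_{p,r}(s)|\le\tau(r).
\end{equation}
The first holds because $t_pc_p(b/r)$ is the average of the Gauss sums $\sum_{u\in\F_p^*}\chi(u)\e_p(a_pu)$ over the characters $\chi$ with $\chi(\lambda)=\e_r(-b)$. For the second, let $m\mid t_p$. Then $\sum_{r\mid m}f_{p,r}(s)$ is the mean of $f_p$ over the residue class of $s$ modulo $m$, so it is at most $1$ in absolute value. M\"obius inversion gives the claim.

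Write $\sigma_{p,r}=\sum_n\gamma_nf_{p,r}(s_n)$, and define
$$
\Sigma_1=\sum_{p\in\cP}\Biggl|\sum_{\substack{r\mid t_p\\ r\le R_0}}\sigma_{p,r}\Biggr|^2,
\qquad
\Sigma_2(R)=\sum_{p\in\cP}\Biggl|\sum_{\substack{r\mid t_p\\ R<r\le2R}}\sigma_{p,r}\Biggr|^2 .
$$
Splitting the range $r>R_0$ into $O(\log X)$ dyadic intervals, we have
\begin{equation}
\label{eq:S1S2}
V(\cP)\ll\Sigma_1+(\log X)^2\max_{R_0\le R\le X}\Sigma_2(R).
\end{equation}
In both sums we use the fact that a given $r$ divides $t_p$ for at most $X/r$ primes $p\le X$.

\subsection{The sum $\Sigma_1$}
For $p\in\cP$, the first bound in~\eqref{eq:fpr}, the Cauchy--Schwarz inequality and orthogonality give
$$
|\sigma_{p,r}|^2\le\frac{rp}{t_p^2}\sum_{b\bmod r}\left|\sum_{n\le T}\gamma_n\e_r(bs_n)\right|^2\le\frac{r^2Z^2}{X}N(r).
$$
Since $R_0\le T$, we deduce from~\eqref{eq:Nr} that
\begin{equation}
\label{eq:S1}
\Sigma_1\le X^{o(1)}\sum_{r\le R_0}\frac Xr\cdot\frac{r^2Z^2}{X}N(r)\le R_0Z^2T^2X^{o(1)}=\frac{T^2X^{1+o(1)}}{Z}.
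\end{equation}

\subsection{The sum $\Sigma_2(R)$}
Let $\beta_p$ denote the inner sum in the definition of $\Sigma_2(R)$. For $R<r\le2R$ put
$$
F_r=\sum_{\substack{p\in\cP\\ r\mid t_p}}\overline{\beta_p}f_{p,r},
\qquad
A_r=\tau(r)\sum_{\substack{p\in\cP\\ r\mid t_p}}|\beta_p|.
$$
By~\eqref{eq:fpr} we have $|F_r(s)|\le A_r$. By the Cauchy--Schwarz inequality,
$$
\sum_{R<r\le2R}A_r^2\le\frac{X^{1+o(1)}}{R}\sum_{p\in\cP}\tau(t_p)|\beta_p|^2\le\frac{X^{1+o(1)}}{R}\Sigma_2(R).
$$
Moreover $\Sigma_2(R)=\sum_n\gamma_n\sum_rF_r(s_n)$. So H\"older's inequality and Lemma~\ref{lem:moment} give
\begin{align*}
\Sigma_2(R)^{2k}&\le T^{2k-1}\sum_{0\le s\le S}\Biggl|\sum_{R<r\le2R}F_r(s)\Biggr|^{2k}\\
&\le T^{2k-1}(S+R^{2k})\left(\frac XR\,\Sigma_2(R)\right)^kX^{o(1)}.
\end{align*}
For $R_0\le R\le X$ it follows that
\begin{equation}
\label{eq:S2}
\begin{split}
\Sigma_2(R)&\le T^{2-1/k}\left(S^{1/k}+R^2\right)R^{-1}X^{1+o(1)}\\
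&\le\left(Z^3(S/T)^{1/k}+X^2T^{-1/k}\right)T^2X^{o(1)}.
\end{split}
\end{equation}

\subsection{Concluding the proof}
By~\eqref{eq:Z},
$$
Z^3(S/T)^{1/k}=X/Z=X^{3/4}(S/T)^{1/(4k)}.
$$
We insert~\eqref{eq:S1} and~\eqref{eq:S2} in~\eqref{eq:S1S2}, and the theorem follows from~\eqref{eq:longsplit}. \qed

\section{Proof of Theorem~\ref{thm:digits}}

Call an odd prime $p\le X$ \emph{exceptional} if $\cN(a;\cS)$ misses a residue class modulo $p$, and let $E$ be the number of such primes. Put $m=\lceil\log X/\log2\rceil$. We may assume that $T\ge m$, since otherwise the bound is trivial.

The set $\cN(a;\cS)$ is a translate of the set of subset sums of the powers $2^{s_n}$. If $p$ is exceptional, then detecting the missing class with additive characters gives
$$
\sum_{b=1}^{p-1}\prod_{n\le T}|\cos(\pi b2^{s_n}/p)|\ge1 .
$$
Let $\|x\|$ be the distance from $x$ to the nearest integer. Since $|\cos\pi x|\le\exp(-\|x\|^2)$, there is $b_p\not\equiv0\pmod p$ with
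$$
\sum_{n\le T}\|b_p2^{s_n}/p\|^2\le\log X .
$$

Form $B=\lfloor T/m\rfloor\ge T/(2m)$ disjoint blocks of $m$ consecutive terms of $\cS$. At most $B/4$ blocks have diameter greater than $4S/B$. For each exceptional $p$, at most $B/4$ blocks contribute more than $4B^{-1}\log X$ to the last sum. By averaging and the Cauchy--Schwarz inequality, there is one block $\cB$ of diameter at most $4S/B$ such that
$$
\sum_{s\in\cB}\|b_p2^s/p\|\le\xi,\qquad \xi=\left(4mB^{-1}\log X\right)^{1/2},
$$
for at least $E/2$ exceptional primes $p$.

We finish with the argument of Gallagher's larger sieve~\cite{Gal}. For each of these primes we have $\xi\ge1/p$, because $p\nmid b_p2^s$. The $2^m$ distinct subset sums $z$ of the powers $2^s$, $s\in\cB$, satisfy $\|b_pz/p\|\le\xi$. So they lie in at most $2\xi p+1\le3\xi X$ classes modulo $p$, and at least $4^m/(3\xi X)$ pairs $(z,z')$ are congruent modulo $p$.

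On the other hand, if $z\ne z'$, then the odd part of $|z-z'|$ is less than $2^{4S/B+1}$, so it has at most $4S/B+1$ prime divisors. Hence
$$
\frac E2\cdot\frac{4^m}{3\xi X}\le2^mX+4^m(4S/B+1).
$$
Since $2^m\ge X$ and $S/B\gg1$, we obtain
$$
E\ll\xi XS/B\ll X(\log X)^{5/2}ST^{-3/2}.
$$
If $S\le T^{3/2-\eps}$ and $X=\exp(T^{\eps/4})$, this is $O(T^{-\eps/8}X/\log X)$. \qed

\section{Possible improvements}

It is natural to expect a power saving for all $T\ge X^\eps$ and $S\le X^A$. We do not prove this. In particular, all our power savings lie in the range $S<T^2$.

Lemma~\ref{lem:moment} cannot take us out of that range. Let $S=R^{2k}$, let $F_r$ be the Legendre symbol modulo $r$ for primes $R/2<r\le R$, and let $F_r=0$ otherwise. Then $\sum_rF_r(s)\gg R/\log R$ at each of the $\lfloor S^{1/2}\rfloor$ positive squares $s\le S$, so the lemma is sharp up to the factor $R^{o(1)}$. To go further, one has to use some property of the functions $f_p$ that Legendre symbols do not share.

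For $T\le X$, the main loss is in~\eqref{eq:w}. Any better estimate for the mean square of $w(\mathbf x)$ can be inserted directly in~\eqref{eq:basic}. For example, if one could prove $\fJ_2\le X^{4+o(1)}$ for $H=\lfloor X\rfloor$ and the set of all primes $p\le X$ not dividing $\lambda$, then a power saving would follow for $S\le X$ and $T\ge X^{3/4+\eps}$.

\end{document}
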